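# Positivity of the Poisson kernel for the Askey–Wilson polynomials: the four-parameter problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gasper and Rahman proved that the Poisson kernel of the continuous $q$-Jacobi polynomials is positive. Rahman and Verma summed the kernel of the general Askey–Wilson polynomials, and Askey, Rahman and Suslov used a nonsymmetric version of it to define a $q$-Fourier transformation. We prove that the Askey–Wilson Poisson kernel is strictly positive whenever two parameters are nonnegative and two are nonpositive, with mass points allowed. We also show that positivity fails in every other orthant. For real parameters among which both signs occur, the kernel is positive for all $0<q<1$ if and only if $abcd\ge0$. Positivity of the nonsymmetric kernel follows for an explicit range of $t$. The proofs do not use a formula for the kernel.

## 1. Introduction

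Let $\pi_n$ be the orthogonal polynomials of a probability measure $\nu$. Their Poisson kernel is

$$K_t(x,y)=\sum_{n=0}^\infty t^n\,\frac{\pi_n(x)\,\pi_n(y)}{\|\pi_n\|^2}.\tag{1.1}$$

It is the kernel of $t^N$, where $N\pi_n=n\pi_n$. For $0<t<1$ it gives the Abel means of an orthogonal expansion, and its boundary values on $|t|=1$ are analogues of the Fourier kernel. If it is positive, the Abel means are averages, they are contractions on every $L^p(\nu)$, and $-N$ generates a Markov process.

For the Hermite polynomials positivity can be read off from Mehler's formula, and for the Jacobi polynomials from Bailey's [4]. It is natural to ask what happens for the Askey–Wilson polynomials $p_n(x;a,b,c,d)$, from which the other classical families descend.

Gasper and Rahman [7] summed (1.1) when $ad=bc$, and proved positivity for the two-parameter family of continuous $q$-Jacobi polynomials. Rahman and Verma [13] obtained a formula for all four parameters and studied its positivity. Askey, Rahman and Suslov [2] extended that formula to two sets of parameters. These general formulas have several terms, each a multiple series with factors of either sign. Szabłowski [16] discusses the positivity problem and sums some further nonsymmetric kernels. We know [13] only through the account in [2], so there may be an overlap with it on part of our region. We know of no earlier proof on the whole region treated here, and of no earlier negative result for real parameters.

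For the Jacobi polynomials one can avoid summation, because $t^N$ is essentially subordinate to a diffusion. The Askey–Wilson operator shifts its argument off the real line, so that argument does not apply directly. We replace it by two observations.

First, the projection formula of Nassrallah and Rahman [12] can be used to move the parameters away and back. This gives a positive operator whose eigenvalues are $t^n$ times a ratio of $q$-shifted factorials. At $t=q$ this operator is a resolvent of the Askey–Wilson operator.

Second, if the parameters can be grouped into two pairs of opposite signs, the correction needed to remove that ratio is a positive operator built from this one resolvent.

The operators in the first step are known. They are the transition probabilities of the Askey–Wilson processes of Bryc and Wesołowski [5], and they appear as $q$-fractional integrals in [9, 10]. Their use to produce reproducing kernels goes back to [1, 12]. The new ingredients are the second step and the obstruction to positivity found in section 8.

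In section 2 we collect the facts needed about the polynomials, and in section 3 we state the results. Sections 4–6 prove positivity of the Poisson kernel, and section 7 treats the nonsymmetric kernel. The negative results are proved in sections 8 and 9. Section 10 gives consequences and special cases.

## 2. The Askey–Wilson polynomials

Throughout, $0<q<1$ and the notation is that of [8]. We write $\lambda=(a,b,c,d)$, $\kappa=abcd$ and $x=\frac12(z+z^{-1})$. For $a\neq0$ let

$$p_n^\lambda(x)={}_4\phi_3\left[\begin{matrix}q^{-n},\ \kappa q^{n-1},\ az,\ a/z\\ ab,\ ac,\ ad\end{matrix};q,q\right].\tag{2.1}$$

The following facts are from [3]; see also [5] for the mass points. The monic polynomials

$$\pi_n^\lambda=\frac{(ab,ac,ad;q)_n}{(2a)^n(\kappa q^{n-1};q)_n}\,p_n^\lambda\tag{2.2}$$

are symmetric in $a,b,c,d$ and remain defined at $a=0$. They satisfy $x\pi_n=\pi_{n+1}+B_n\pi_n+C_n\pi_{n-1}$, where

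$$B_n=\frac{q^{n-1}\left[(1+\kappa q^{2n-1})(qe_1+e_3)-q^{n-1}(1+q)(\kappa e_1+qe_3)\right]}{2(1-\kappa q^{2n-2})(1-\kappa q^{2n})},\tag{2.3}$$

$$C_n=\frac{(1-q^n)(1-\kappa q^{n-2})\prod(1-\chi\chi'q^{n-1})}{4(1-\kappa q^{2n-3})(1-\kappa q^{2n-2})^2(1-\kappa q^{2n-1})}.\tag{2.4}$$

Here $e_j$ are the elementary symmetric functions of the parameters, and the product runs over the six pairs $\chi,\chi'$ of parameters. The common factor $1-\kappa q^{-2}$ is to be cancelled in $B_0$, and $1-\kappa q^{-1}$ in $C_1$.

For complex parameters with real $\kappa<1$, define a linear functional on polynomials by $\mathcal L^\lambda[\pi_n^\lambda]=\delta_{n,0}$. Then

$$\mathcal L^\lambda\big[(az,a/z;q)_k\big]=\frac{(ab,ac,ad;q)_k}{(\kappa;q)_k}.\tag{2.5}$$

For parameters in the unit disc this is the Askey–Wilson integral with $a$ replaced by $aq^k$. It holds in general because both sides are rational in the parameters.

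We call $\lambda$ *admissible* if it is real and all six products $\chi\chi'$ are less than $1$. This includes every real $\lambda$ with $\max|\chi|<1$. For admissible $\lambda$ we have $\kappa<1$ and $C_n>0$, and $\mathcal L^\lambda$ is integration against a probability measure $\nu^\lambda$. Its support $S^\lambda$ consists of $[-1,1]$ and the finitely many mass points

$$\tfrac12(\zeta+\zeta^{-1}),\qquad \zeta=\chi q^k,\quad|\zeta|>1,\quad\chi\in\{a,b,c,d\},\quad k\ge0.\tag{2.6}$$

The orthonormal polynomials grow subexponentially in $n$, uniformly on $S^\lambda$. At a mass point they are bounded. On $[-1,1]$ we use $B_n\to0$ and $C_n\to\frac14$: the transfer matrices of the recurrence tend uniformly to the Chebyshev transfer matrix, whose $k$th power has norm $O(k)$.

Finally, we need the Askey–Wilson operator. With $x(z)=\frac12(z+z^{-1})$, it is

$$\mathcal Df(x)=A_q(z)\big[f(x(qz))-f(x)\big]+A_q(1/z)\big[f(x(z/q))-f(x)\big],\tag{2.7}$$

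$$A_q(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}.$$

Its eigenvalues are given by

$$\mathcal D\pi_n^\lambda=(q^{-n}-1)(1-\kappa q^{n-1})\,\pi_n^\lambda.\tag{2.8}$$

## 3. The Poisson kernel and its nonsymmetric extension

Let $K_t^\lambda$ be the kernel (1.1) of the measure $\nu^\lambda$. For $|t|<1$ the series converges uniformly on $S^\lambda\times S^\lambda$.

**Theorem 1.** *Let*

$$a,b\ge0\ge c,d,\qquad ab<1,\qquad cd<1.\tag{3.1}$$

*Then $K_t^\lambda(x,y)>0$ for all $0<q<1$, $0\le t<1$ and $x,y\in S^\lambda$.*

The inequalities $ab<1$ and $cd<1$ say only that $\lambda$ is admissible. The restriction on the signs cannot be dropped.

**Theorem 2.** *Let $\lambda$ be admissible and independent of $q$. Suppose that either*

(i) *$abcd<0$, or*

(ii) *$a\ge b\ge c\ge d\ge0$ and $\arctan\sqrt a+\arctan\sqrt d<\arctan\sqrt b+\arctan\sqrt c$.*

*Then, for every $q$ sufficiently close to $1$, there are $0<t<1$ and $x,y\in S^\lambda$ with $K_t^\lambda(x,y)<0$.*

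Changing the signs of all four parameters amounts to replacing $x$ by $-x$. Hence the orthants with two positive and two negative parameters are the only ones on which positivity holds throughout. If both signs occur in $\lambda$ and $abcd\ge0$, then a permutation of $\lambda$ has the signs in (3.1). This gives a complete answer for parameters of mixed sign.

**Corollary.** *Let $\lambda$ be admissible, with at least one positive and at least one negative entry. Then $K_t^\lambda\ge0$ on $S^\lambda\times S^\lambda$ for all $q,t\in(0,1)$ if and only if $abcd\ge0$.*

For a second admissible set $\mu=(\alpha,\beta,\gamma,\delta)$, the nonsymmetric kernel of [2, (3.8)] is

$$K_t^{\lambda,\mu}(x,y)=\sum_{n=0}^\infty t^n\,\frac{p_n^\lambda(x)\,p_n^\mu(y)}{\|p_n^\lambda\|^2},\tag{3.2}$$

the norm being taken in $L^2(\nu^\lambda)$. In [2] it is assumed that $\alpha\gamma=ac$ and $\beta\delta=bd$. We need only the consequence $\alpha\beta\gamma\delta=abcd$ of these two relations.

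**Theorem 3.** *Let $\lambda$ and $\mu$ be admissible, with $a,b,\alpha,\beta>0>c,d,\gamma,\delta$. Suppose that $\alpha\beta\gamma\delta=abcd$ and $\alpha\beta\le ab$, and put*

$$t_*=\min\Big(1,\frac{ac}{\alpha\gamma}\Big)\,\min\Big(1,\frac{ad}{\alpha\delta}\Big).\tag{3.3}$$

*For $0\le t<t_*$ the series (3.2) converges uniformly on $S^\lambda\times S^\mu$, and its sum is positive there.*

## 4. Operators that shift the parameters

A linear map on polynomials will be called *positive from $\lambda$ to $\mu$* if it sends every polynomial that is nonnegative on $S^\lambda$ to one that is nonnegative on $S^\mu$.

The next lemma is due to Nassrallah and Rahman [12] when there are no mass points, and to Bryc and Wesołowski [5] in general. Its kernel is essentially the product found in [2, (8.6)]. We include a proof because mass points arise in our use of it even when $\nu^\lambda$ has none. No assumption on signs is made in this section.

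**Lemma 1.** *Let $0<r<1$, and suppose that $\lambda=(a,b,c,d)$ and $\lambda'=(ar,br,c/r,d/r)$ are admissible. Define*

$$If(x)=\mathcal L^{(a,\,b,\,rz,\,r/z)}[f].$$

*Then $I$ is positive from $\lambda$ to $\lambda'$, and*

$$I\pi_n^\lambda=r^n\frac{(ab;q)_n}{(abr^2;q)_n}\,\pi_n^{\lambda'}.\tag{4.1}$$

*If $a\ne0$, this is equivalent to $Ip_n^\lambda=p_n^{\lambda'}$.*

*Proof.* By (2.5),

$$I\big[(az,a/z;q)_k\big]=\frac{(ab,\,arz,\,ar/z;q)_k}{(abr^2;q)_k}.$$

Applying this to each term of (2.1) gives $Ip_n^\lambda=p_n^{\lambda'}$. Then (2.2) gives (4.1), which extends to $a=0$ by continuity.

Fix $x\in S^{\lambda'}$ and consider the recurrence coefficients for the parameters $(a,b,rz,r/z)$. They are real polynomials in $x$. Since $abr^2<1$, formula (2.4) shows that $C_{j+1}$ is a positive multiple of $G_j(ar)\,G_j(br)$, where

$$G_j(\chi)=(1-\chi zq^j)(1-\chi q^j/z).$$

If $x\in[-1,1]$, then $G_j(\chi)=|1-\chi zq^j|^2\ge0$. Otherwise we may take $z=\chi_0q^k$ with $|z|>1$, where $\chi_0$ is an entry of $\lambda'$.

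For any other entry $\chi$ of $\lambda'$, admissibility gives $\chi zq^j<1$. Hence also $\chi q^j/z<1$, and $G_j(\chi)>0$. For $\chi_0$ itself,

$$G_j(\chi_0)=(1-\chi_0^2q^{k+j})(1-q^{j-k}).$$

This is a product of two negative numbers when $j<k$, and it vanishes when $j=k$.

In all cases, then, $C_1,C_2,\dots$ are positive up to the first one that vanishes, if any does. The coefficients are also bounded. By Favard's theorem, $If(x)=\int f\,d\nu_x$ for a compactly supported probability measure $\nu_x$ on the real line. It has finite support if some $C_n$ vanishes.

Each $\nu_x$ is determined by its moments, and these are continuous in $x$. So $\nu_x$ depends weakly continuously on $x$, and we can form the probability measure $\int\nu_x\,d\nu^{\lambda'}(x)$. By (4.1) it annihilates $\pi_n^\lambda$ for all $n\ge1$. It therefore has the same moments as the compactly supported measure $\nu^\lambda$, and equals it.

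Consequently $\nu_x$ is carried by $S^\lambda$ for $\nu^{\lambda'}$-almost every $x$. If $f\ge0$ on $S^\lambda$, the polynomial $If$ is nonnegative $\nu^{\lambda'}$-almost everywhere, and hence on $S^{\lambda'}$. ∎

By the symmetry of $\pi_n^\lambda$, any two of the parameters can take the place of $a$ and $b$ in Lemma 1.

## 5. Positive multipliers

Assume (3.1). Let $\mathcal M^\lambda$ be the set of real sequences $(m_n)_{n\ge0}$ for which the map $\pi_n^\lambda\mapsto m_n\pi_n^\lambda$ is positive from $\lambda$ to $\lambda$.

This set is closed under sums, multiplication by nonnegative constants, and termwise products. It is closed under termwise limits, because each polynomial has a finite expansion. It contains the constant sequence $1$. It also contains $(\delta_{n,0})$, which corresponds to $f\mapsto\int f\,d\nu^\lambda$.

Put

$$\xi=-ac\ge0,\qquad\eta=-bd\ge0,\qquad\text{so that}\quad\xi\eta=\kappa<1.$$

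Let $0<s<1$ and $r=\sqrt s$. The set $\lambda'=(ar,b/r,cr,d/r)$ again satisfies (3.1). Apply Lemma 1 to the pair $a,c$ to pass from $\lambda$ to $\lambda'$. Then apply it to the pair $b/r,d/r$ to return to $\lambda$. By (4.1), the composite map shows that

$$m_n(s)=s^n\,\frac{(-\xi,\,-\eta/s;q)_n}{(-\xi s,\,-\eta;q)_n}\tag{5.1}$$

belongs to $\mathcal M^\lambda$. Interchanging the two pairs shows that the same is true with $\xi$ and $\eta$ interchanged.

**Lemma 2.** *Let $\omega=\max(\xi,\eta)/q$. For $0\le g\le\omega$, the sequence $q^n/(1+gq^n)$ belongs to $\mathcal M^\lambda$.*

*Proof.* By symmetry we may assume $\xi\ge\eta$. Take $s=q$ in (5.1), with $\xi$ and $\eta$ interchanged. The factorials telescope, and after dividing by a positive constant we find that

$$\varrho_n=\frac{q^n}{(1+\omega q^n)(1+\eta q^n)}\tag{5.2}$$

belongs to $\mathcal M^\lambda$. By (2.8), $1/\varrho_n$ is the $n$th eigenvalue of $\mathcal D+(1+\omega)(1+\eta)$. This is the resolvent mentioned in the introduction.

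We now recover $u_n=q^n/(1+\omega q^n)$ from $\varrho_n$, using only operations that preserve $\mathcal M^\lambda$. For $u\ge0$ with $\omega u<1$, let

$$F_n(u)=\varrho_n\Big(1+\frac{\eta u}{1-\omega u}\Big)=\varrho_n+\eta\varrho_n\sum_{j=0}^\infty\omega^ju^{j+1}.\tag{5.3}$$

Under the increasing substitution $u=w/(1+\omega w)$, $w\ge0$, the equation $F_n(u)=u$ becomes

$$w=\varrho_n(1+\omega w)(1+\eta w).$$

One root is $w=q^n$. If $\eta=0$ there is no other. If $\eta>0$, the other root is $q^{-n}/(\omega\eta)=q^{1-n}/\kappa$, which exceeds $q^n$ for every $n\ge1$. Thus $u_n$ is a fixed point of $F_n$ for all $n$, and it is the least one when $n\ge1$.

Define $u_n^{(0)}=0$ and $u_n^{(k+1)}=F_n(u_n^{(k)})$. Since $F_n$ is continuous and nondecreasing, $u_n^{(k)}$ increases with $k$ to the least fixed point $\hat u_n\le u_n$.

By the series in (5.3) and induction on $k$, each sequence $(u_n^{(k)})_{n\ge0}$ belongs to $\mathcal M^\lambda$. So does $(\hat u_n)$. Since

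$$u_n=\hat u_n+(u_0-\hat u_0)\,\delta_{n,0},\qquad u_0-\hat u_0\ge0,$$

we have $(u_n)\in\mathcal M^\lambda$. The lemma now follows from the convergent expansion

$$\frac{q^n}{1+gq^n}=\sum_{j=0}^\infty(\omega-g)^j\,u_n^{j+1}.\qquad∎$$

**Lemma 3.** *For $0<s<1$, the sequence $s^n/m_n(s)$ belongs to $\mathcal M^\lambda$.*

*Proof.* From (5.1),

$$\frac{s^n}{m_n(s)}=\frac{(-\xi s,\,-\eta;q)_\infty}{(-\xi,\,-\eta/s;q)_\infty}\ \prod_{k=0}^\infty\frac{1+\xi q^{k+n}}{1+\xi sq^{k+n}}\cdot\frac{1+\eta q^{k+n}/s}{1+\eta q^{k+n}}.\tag{5.4}$$

The constant in front is positive. Each fraction in the product has the form

$$\frac{1+g'q^n}{1+gq^n}=1+(g'-g)\,\frac{q^n}{1+gq^n},\qquad g'\ge g,\quad0\le g\le\omega.$$

It belongs to $\mathcal M^\lambda$ by Lemma 2, and therefore so does the product. ∎

## 6. Positivity of the Poisson kernel

We now prove Theorem 1. For $0<t<1$,

$$t^n=m_n(t)\cdot\frac{t^n}{m_n(t)}\tag{6.1}$$

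is a product of two members of $\mathcal M^\lambda$. Hence

$$\int K_t^\lambda(x,y)f(y)\,d\nu^\lambda(y)\ge0,\qquad x\in S^\lambda,$$

for every polynomial $f$ that is nonnegative on $S^\lambda$. By Weierstrass' theorem the same holds for every nonnegative continuous $f$. The kernel is continuous and $S^\lambda$ is the support of $\nu^\lambda$, so $K_t^\lambda\ge0$ on $S^\lambda\times S^\lambda$.

Suppose that $K_{t_0}^\lambda(x,y)=0$ for some $0<t_0<1$. For $t_0<t<1$, orthogonality gives

$$0=K_{t_0}^\lambda(x,y)=\int K_t^\lambda(x,u)\,K_{t_0/t}^\lambda(u,y)\,d\nu^\lambda(u).$$

The integrand is continuous and nonnegative, so it vanishes on $S^\lambda$, and in particular at $u=y$. But $K_{t_0/t}^\lambda(y,y)\ge1$ by (1.1). Thus $K_t^\lambda(x,y)=0$ for all $t\in(t_0,1)$. This is impossible, because $K_t^\lambda(x,y)$ is analytic in $|t|<1$ and equals $1$ at $t=0$. ∎

## 7. Positivity of the nonsymmetric kernel

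To prove Theorem 3, put

$$s_1=\frac{\alpha\beta}{ab}\le1,\qquad s_2=\frac{\alpha\gamma}{ac},\qquad s_3=\frac{\alpha\delta}{ad}.$$

Then $s_1s_2s_3=\alpha^2/a^2$, and (3.3) gives $t_*\le a/\alpha$. By (2.2) and (2.4), $\|p_n^\lambda\|^{1/n}\to a$. Likewise the $n$th root of the norm of $p_n^\mu$ in $L^2(\nu^\mu)$ tends to $\alpha$. So (3.2) converges uniformly for $|t|<a/\alpha$.

We pass from $\lambda$ to $\mu$ in three steps, omitting a step if the corresponding $s_j$ equals $1$.

*First step.* With $r=\sqrt{s_1}$, let

$$\lambda_1=(a_1,b_1,c_1,d_1)=(ar,br,c/r,d/r).$$

This set is admissible, since $a_1b_1=\alpha\beta$ and $c_1d_1=\gamma\delta$. By Lemma 1 the map $p_n^\lambda\mapsto p_n^{\lambda_1}$ is positive.

*Second step.* With $r=\sqrt{s_2}$, let $\lambda_2=(a_1r,b_1/r,c_1r,d_1/r)$. This set satisfies (3.1). If $s_2<1$, then $p_n^{\lambda_1}\mapsto p_n^{\lambda_2}$ is positive by Lemma 1, because (2.1) is symmetric in its last three parameters.

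If $s_2>1$, put $s=1/s_2$ and consider the two maps that produce (5.1) for the set $\lambda_2$. The first sends $p_n^{\lambda_2}$ to $p_n^{\lambda_1}$. The second therefore sends $p_n^{\lambda_1}$ to $m_n(s)p_n^{\lambda_2}$. Following it by the multiplier of Lemma 3 shows that $p_n^{\lambda_1}\mapsto s^np_n^{\lambda_2}$ is positive.

In both cases the map $p_n^{\lambda_1}\mapsto\min(1,1/s_2)^n\,p_n^{\lambda_2}$ is positive.

*Third step.* Repeat the second step with $s_3$, interchanging the roles of the two negative parameters.

The final set has the same signs as $\mu$, the same product of all four entries, and the same products of the first entry with each of the others. It therefore equals $\mu$. We conclude that $p_n^\lambda\mapsto t_*^np_n^\mu$ is positive.

By Theorem 1, the map $p_n^\lambda\mapsto\tau^np_n^\mu$ is then positive for $0<\tau<t_*$. As in section 6, it follows that $K_\tau^{\lambda,\mu}\ge0$. For $0\le t<\tau<t_*$ we have

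$$K_t^{\lambda,\mu}(x,y)=\int K_{t/\tau}^\lambda(x,u)\,K_\tau^{\lambda,\mu}(u,y)\,d\nu^\lambda(u).$$

The first factor in the integrand is strictly positive. The second is nonnegative and has integral $1$. So the left side is positive. ∎

## 8. An obstruction as $q\to1$

Let $\lambda$ be admissible and independent of $q$. Fix $0<\theta<\pi$, and put $x=\cos\theta$ and $z=e^{i\theta}$. For real $p$ define

$$E(p)=1+\kappa+A(e^{-ip}-1)+\bar A(e^{ip}-1),\tag{8.1}$$

where

$$A=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)^2}.$$

Since $A\ne0$, the function $E$ is real, periodic and not constant.

**Lemma 4.** *Suppose that $\kappa<0$, or that $\kappa\ge0$ and $\min_pE(p)>2\sqrt\kappa$. Then for every $q$ sufficiently close to $1$ there are $0<t<1$ and $y\in S^\lambda$ with $K_t^\lambda(x,y)<0$.*

*Proof.* Suppose, to the contrary, that there is a sequence of values $q=e^{-\epsilon}\to1$ for which $K_t^\lambda(x,y)\ge0$ for all $0<t<1$ and $y\in S^\lambda$.

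Let $\varphi$ be a real polynomial, and let $f(y)=(y-x)^2\varphi(y-x)^2$. Then $(t^Nf)(x)$ is nonnegative for $0<t<1$ and vanishes at $t=1$. Differentiating at $t=1$ gives $-(Nf)(x)\ge0$. Thus, with

$$f_k(y)=(y-x)^k,\qquad\sigma_k=-(Nf_k)(x),$$

the Hankel matrix $(\sigma_{i+j+2})_{i,j\ge0}$ is positive semidefinite.

We next find the asymptotics of $\sigma_k$. By (2.8), $\mathcal D=\psi_q(\epsilon N)$, where

$$\psi_q(\zeta)=(e^\zeta-1)(1-\kappa q^{-1}e^{-\zeta}).$$

Since $\psi_1'(0)=1-\kappa\ne0$, there is a local inverse

$$g(q,v)=\sum_{j\ge1}g_j(q)\,v^j$$

of $\psi_q$, analytic near $(q,v)=(1,0)$.

Fix $k\ge2$. On polynomials of degree at most $k$, the operator $\epsilon N-\sum_{j\le k}g_j(q)\mathcal D^j$ is diagonal in the basis $\pi_0^\lambda,\dots,\pi_k^\lambda$, with eigenvalues $O(\epsilon^{k+1})$. The coefficients (2.3) and (2.4) have finite limits as $q\to1$. Hence the unitriangular matrix relating this basis to the powers of the variable stays bounded, and so does its inverse. Therefore

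$$\epsilon\sigma_k=-\sum_{j=1}^kg_j(q)\,(\mathcal D^jf_k)(x)+O(\epsilon^{k+1}).\tag{8.2}$$

Iterating (2.7) gives

$$(\mathcal D^jf_k)(x)=\sum_{|m|\le j}c_{j,m}(q)\,\big(\cos(\theta+im\epsilon)-\cos\theta\big)^k.$$

The coefficients $c_{j,m}(q)$ are continuous at $q=1$, because $z^2\ne1$. Their limits satisfy

$$\sum_mc_{j,m}(1)\,e^{-imp}=\ell(p)^j,\qquad\ell(p)=E(p)-1-\kappa.$$

Also $\cos(\theta+im\epsilon)-\cos\theta=-im\epsilon\sin\theta+O(\epsilon^2)$. It follows that

$$\frac{(\mathcal D^jf_k)(x)}{(\epsilon\sin\theta)^k}\longrightarrow\frac{d^k}{dp^k}\,\ell(p)^j\Big|_{p=0}.$$

The right side is zero for $j>k$, since $\ell(0)=0$. So (8.2) yields

$$\frac{\epsilon\sigma_k}{(\epsilon\sin\theta)^k}\longrightarrow H^{(k)}(0),\tag{8.3}$$

where

$$H(p)=-g\big(1,\ell(p)\big)=-\log\frac{E(p)+\sqrt{E(p)^2-4\kappa}}2.\tag{8.4}$$

The last expression comes from solving $e^\zeta+\kappa e^{-\zeta}=E(p)$ for $\zeta$ near $0$.

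By (8.3), the matrix $(H^{(i+j+2)}(0))_{i,j\ge0}$ is positive semidefinite. Hamburger's theorem gives a positive measure $\Sigma$ on the real line with moments $H^{(k+2)}(0)$, $k\ge0$. Since $H$ is analytic at $0$, this measure has an exponential moment, and

$$H''(p)=\int e^{pu}\,d\Sigma(u)\tag{8.5}$$

for $p$ near $0$.

Under either hypothesis of the lemma, the last expression in (8.4) is real analytic on the whole real line. The Laplace transform of a positive measure is singular at each finite endpoint of its interval of convergence; see [17, Ch. II, Theorem 5b], applied to each half-line. Hence (8.5) holds for all real $p$, and $H$ is convex.

But $H$ is also periodic, so it is constant. Then $E=e^{-H}+\kappa e^H$ is constant, a contradiction. ∎

## 9. Failure of positivity

Part (i) of Theorem 2 is contained in Lemma 4. For part (ii) we compute the minimum of $E$. Put

$$U=(1-az)(1-bz)(1-c/z)(1-d/z).$$

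Since $(1-z^2)^2=-4z^2\sin^2\theta$, we have $|A|=|U|/(4\sin^2\theta)$. Expanding the products gives

$$1+\kappa-2\operatorname{Re}A=\frac{1+\kappa+e_2-(e_1+e_3)\cos\theta}{2\sin^2\theta}=ab+cd+\frac{\operatorname{Re}U}{2\sin^2\theta}.\tag{9.1}$$

Therefore

$$\min_pE(p)=1+\kappa-2\operatorname{Re}A-2|A|=ab+cd-\frac{|U|-\operatorname{Re}U}{2\sin^2\theta}.\tag{9.2}$$

Let the parameters be nonnegative, and let $\theta\to\pi$. Then $|U|\to\prod(1+\chi)$ and $\arg U=-(\pi-\theta)\Delta+O((\pi-\theta)^2)$, where

$$\Delta=\frac a{1+a}+\frac b{1+b}-\frac c{1+c}-\frac d{1+d}.$$

Hence $\min_pE(p)-2\sqrt\kappa$ tends to

$$L=\big(\sqrt{ab}-\sqrt{cd}\big)^2-\tfrac14\Delta^2\prod(1+\chi).\tag{9.3}$$

Write each parameter as $\chi=\tan^2v_\chi$ with $0\le v_\chi<\pi/2$, and put

$$X_\pm=\cos(v_a\pm v_b),\qquad Y_\pm=\cos(v_c\pm v_d).$$

Then

$$2\big(\sqrt{ab}-\sqrt{cd}\big)\prod\cos v_\chi=X_-Y_+-X_+Y_-,\qquad\Delta=Y_+Y_--X_+X_-.$$

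Since $1+\chi=1/\cos^2v_\chi$, formula (9.3) factors:

$$4L\prod\cos^2v_\chi=(X_-^2-Y_-^2)(Y_+^2-X_+^2).\tag{9.4}$$

Under hypothesis (ii) we have $0\le v_a-v_b<v_c-v_d<\pi/2$, so $X_->Y_->0$. In particular $v_c>v_d$, and so $v_c+v_d<v_a+v_b$. Moreover $v_a+v_b<\pi/2$, because $ab<1$. Thus $Y_+>X_+>0$.

It follows that $L>0$, and Lemma 4 applies for $\theta$ near $\pi$. This completes the proof of Theorem 2. ∎

## 10. Consequences and special cases

**Abel summability.** Under (3.1), the operators $e^{-\tau N}$, $\tau\ge0$, form a symmetric Markov semigroup on $L^2(\nu^\lambda)$. It defines a stationary reversible Markov process with the Askey–Wilson distribution as its invariant law and with spectrum $0,1,2,\dots$.

The Abel means $t^Nf$ are contractions on each $L^p(\nu^\lambda)$. Since polynomials are dense, $t^Nf\to f$ as $t\to1$, in $L^p$ for $1\le p<\infty$ and uniformly for continuous $f$. Stein's maximal theorem for symmetric Markov semigroups [15, Ch. III] gives

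$$\Big\|\sup_{0<t<1}|t^Nf|\Big\|_p\le M_p\,\|f\|_p,\qquad1<p\le\infty,$$

with $M_p$ independent of $a,b,c,d$ and $q$.

**Multipliers that are positive for all parameters.** A real sequence $(m_n)$ belongs to $\mathcal M^\lambda$ for every $q$ and every $\lambda$ in (3.1) if and only if

$$m_n=\int_{[0,1]}t^n\,d\Sigma(t)$$

for some finite positive measure $\Sigma$. This is an analogue of Sarmanov's theorem [14] for the Laguerre polynomials.

Sufficiency follows from Theorem 1. For necessity, take $\lambda=(a,a,0,0)$ and let $a,q\to1^-$. By (2.3) and (2.4), $\pi_n^\lambda\to(x-1)^n$. So, with $u=(1-x)/2$, the map $u^n\mapsto m_nu^n$ preserves nonnegativity on $[0,1]$. Evaluating at $u=1$ and applying Hausdorff's theorem gives the measure $\Sigma$.

**Case I.** *Continuous $q$-Jacobi polynomials.* Take

$$\lambda=\big(q^{\alpha/2+1/4},\ q^{\alpha/2+3/4},\ -q^{\beta/2+1/4},\ -q^{\beta/2+3/4}\big).$$

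Condition (3.1) becomes $\alpha,\beta>-1$, and Theorem 1 recovers the positivity theorem of [7]. The full region (3.1) is the one that arises in the fan region of the open asymmetric simple exclusion process [6].

**Case II.** *Continuous dual $q$-Hahn polynomials.* Let $d=0$ and let $\lambda$ be admissible. The kernel is positive for all $q$ whenever $a,b,c$ are neither all positive nor all negative. If $a\ge b\ge c>0$ and

$$\arctan\sqrt a<\arctan\sqrt b+\arctan\sqrt c,$$

it takes negative values for $q$ near $1$. This happens, for example, when $a=b=c$.

**Case III.** *Al-Salam–Chihara polynomials.* Let $c=d=0$. Theorem 1 gives positivity for all real $a,b$ with $ab<1$.

Now let $b=\bar a$ be nonreal, with $|a|<1$. The proof of Lemma 4 applies unchanged, since the recurrence coefficients are real and $A_1(1/z)=\bar A\neq0$. The first equality in (9.1) gives

$$\min_pE(p)=\frac{\big(|1-az|-|1-\bar az|\big)^2}{4\sin^2\theta}>0.$$

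So for these polynomials, with $a,b$ real or conjugate in the open unit disc, the kernel is positive for all $q$ exactly when $a$ and $b$ are real. A similar failure for the Meixner–Pollaczek polynomials was found by Lai and Vere-Jones [11].

Some questions remain open. For real parameters, we have not decided the case in which at least three are nonzero, all have the same sign, and their absolute values violate the inequality in Theorem 2(ii). Lemma 4 gives a necessary condition there, and we do not claim that it is sufficient. Nor have we determined the exact set of positivity for one fixed $q$, or whether the number $t_*$ in Theorem 3 is best possible.
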